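\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tb}{\tau_{\mathrm{BCOV}}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The maximum of the BCOV invariant]{The maximum of the BCOV invariant for the mirror quintic and its higher--dimensional analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the BCOV invariant of the mirror quintic attains its maximum at the Landau--Ginzburg point and nowhere else. This confirms a numerical prediction of van de Heisteeg, Vafa, Wiesner and Wu. The same holds for the mirror of the Calabi--Yau hypersurface in projective space in every odd dimension at least three. Along the way we prove a reflection principle for the Hodge metrics of the Dwork family.
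\end{abstract}

\maketitle

More than thirty years ago, Bershadsky, Cecotti, Ooguri and Vafa (BCOV) expressed the genus one free energy of the topological string through holomorphic analytic torsion (\cite{BCOV}). The resulting invariant $\tb$ of a Calabi--Yau manifold was constructed by Fang, Lu and Yoshikawa in dimension three (\cite{FLY}), and by Eriksson, Freixas i Montplet and Mourougane in general (\cite{EFM1}). It is a normalized product of determinants of Laplacians, and it depends only on the complex structure. Its expansion at a large complex structure limit has been studied closely, since it encodes genus one Gromov--Witten invariants (\cite{FLY,Z,EFM2}).

Much less is known about its global behavior. As with any determinant, one would like to know which member of a moduli space makes it largest. In this paper we answer this question for the mirror quintic and for its analogue in each higher odd dimension.

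\subsection{Elliptic curves}
It is helpful to recall the answer in dimension one. For the elliptic curve with period $\omega$, the BCOV invariant is a constant multiple of
\[
\operatorname{Im}(\omega)\,|\eta(\omega)|^4 ,
\]
the determinant of the Laplacian for the flat metric of area one. By a theorem of Osgood, Phillips and Sarnak (\cite{OPS}), it is largest for the hexagonal torus, that is, for the Fermat cubic. Here one has the product formula for $\eta$ and the fundamental domain of the modular group to work with. In the families considered below, the period map is instead a transcendental curve in a period domain which is not Hermitian symmetric.

\subsection{The mirror quintic}
Fix an odd integer $N\geq 5$, and consider the Dwork family
\[
X_\psi=\{x_1^N+\cdots+x_N^N-N\psi\,x_1\cdots x_N=0\}\subset\PP^{N-1},\qquad \psi^N\neq1 .
\]
The group $G=\{(\zeta_1,\dots,\zeta_N)\in\mu_N^N \mid \prod\zeta_i=1\}/\mu_N$ acts on $X_\psi$. Let $Z_\psi$ be the crepant resolution of $X_\psi/G$ used in \cite{EFM2}. This is the mirror of the degree $N$ hypersurface in $\PP^{N-1}$, and for $N=5$ it is the mirror quintic. The Fermat point $\psi=0$ is also called the \emph{Landau--Ginzburg point}.

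Up to a constant, the genus one free energy of the mirror quintic is $F_1=-\frac12\log\tb(Z_\psi)$. Van de Heisteeg, Vafa, Wiesner and Wu proposed in \cite{HVWW} that $F_1$ measures the number of light species in a string compactification, and they called its minimum the \emph{desert point} of the moduli space. From numerical evaluation they identified the desert point of the quintic with the Landau--Ginzburg point. We know of no earlier proof of this. Symmetry shows that $\psi=0$ is a critical point, so the content of the statement is global.

\begin{theorem}[= Theorem~\ref{t:main}]
Let $N\geq5$ be odd. For every $\psi\neq0$ with $\psi^N\neq1$,
\[
\tb(Z_\psi)<\tb(Z_0).
\]
\end{theorem}

Our starting point is the formula of \cite{FLY,EFM2}, which expresses $\tb(Z_\psi)$ through the Hodge norms of the holomorphic volume form $\Omega_\psi$ and of its derivatives. The main contribution comes from $\Omega_\psi$ itself, which has the same extremal property.

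\begin{theorem}[= Corollary~\ref{c:volume}]
Let $N\geq5$ be odd. The volume $\big|\int_{X_\psi}\Omega_\psi\wedge\overline{\Omega}_\psi\big|$ attains its maximum exactly at $\psi=0$.
\end{theorem}

Near the Landau--Ginzburg point the Hodge norms are given by hypergeometric series, but these diverge for $|\psi|>1$. To control the rest of the moduli space we use the Toda equations satisfied by the norms. A reflection argument in the plane of $z=\psi^N$ moves the problem to the half--line $(-\infty,1)$. A second reflection argument gives a convexity property along the negative axis. What remains is an estimate on the interval $(-1,1)$, where the series converge.

Comparing a solution with its mirror image goes back to Alexandrov; see \cite{GNN}. For a single hyperbolic metric, the analogue of our comparison is the reflection principle of \cite{Mi}. To pass to a system we use the Cartan matrix as in the maximum principle of Dai and Li (\cite{DL}).

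\section{Hodge theory of the Dwork family}\label{s:hodge}

This section fixes notation and recalls the formula for the BCOV invariant. Throughout, $N\geq5$ is odd and
\[
n=N-2,\qquad m=\frac{N-1}{2},\qquad z=\psi^N .
\]

\subsection{Hodge norms}
Let $H_\psi=H^n(X_\psi,\CC)^G$, and let
\[
\Omega=\Omega_\psi=\operatorname{Res}\frac{\sum_i(-1)^ix_i\,dx_1\cdots\widehat{dx_i}\cdots dx_N}{x_1^N+\cdots+x_N^N-N\psi\,x_1\cdots x_N}.
\]
Write $\Omega^{(j)}$ for its $j$th derivative in $\psi$ under the Gauss--Manin connection. We use the following classical facts (see e.g.\ \cite{Ka,EFM2}). The spaces $H_\psi$ form a polarized variation of Hodge structure of weight $n$ and rank $N-1$. For $0\leq j\leq n$, the classes $\Omega,\dots,\Omega^{(j)}$ are a basis of $F^{n-j}$. The Picard--Fuchs equation is
\begin{equation}\label{e:PF}
\partial_\psi^{N-1}\Omega=\psi\,(\psi\partial_\psi+1)^{N-1}\Omega .
\end{equation}

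Let $Q$ be the intersection form. The flat Hermitian form $\langle\alpha,\alpha'\rangle=i^{n^2}Q(\alpha,\overline{\alpha'})$ has sign $(-1)^j$ on $H^{n-j,j}$, and removing these signs gives the Hodge norm. Let $h_j$ be the squared Hodge norm of the $(n-j,j)$--component of $\Omega^{(j)}$. For $1\leq p\leq N-1$ put
\begin{equation}\label{e:gram}
\Phi_p:=h_0\cdots h_{p-1}=\Big|\det\big(\langle\Omega^{(i)},\Omega^{(j)}\rangle\big)_{0\leq i,j<p}\Big|,
\qquad K_p:=-\log\frac{\Phi_p}{\Phi_p(0)} .
\end{equation}
Thus $\Phi_p$ is the squared Hodge norm of $\Omega\wedge\cdots\wedge\Omega^{(p-1)}$.

Let $\zeta=e^{2\pi i/N}$. Multiplying $x_1$ by $\zeta$ gives an isomorphism $\sigma:X_{\zeta\psi}\to X_\psi$ with
\begin{equation}\label{e:sigma}
\sigma^*\Omega_\psi=\zeta\,\Omega_{\zeta\psi}.
\end{equation}
Hence $h_j$, $\Phi_p$ and $K_p$ depend only on $z$. From now on we regard them as functions of $z$.

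\begin{lemma}\label{l:dual}
There is a constant $c>0$ such that $h_jh_{n-j}=c\,|1-z|^{-2}$ for $0\leq j\leq n$.
\end{lemma}

\begin{proof}
Differentiating the relations $Q(\Omega^{(j)},\Omega^{(n-1-j)})=0$ gives
\begin{equation}\label{e:yukawa}
Q(\Omega^{(j)},\Omega^{(n-j)})=(-1)^jY,\qquad Y:=Q(\Omega,\Omega^{(n)}).
\end{equation}
Therefore $h_jh_{n-j}=|Y|^2$, and $\Phi_{N-1}=|Y|^{2m}$. The two leading terms of the operator in \eqref{e:PF} are
\begin{equation}\label{e:leading}
(1-\psi^N)\,\partial_\psi^{N-1}-\tbinom N2\psi^{N-1}\partial_\psi^{N-2},
\end{equation}
so its Wronskian is a multiple of $(1-z)^{-m}$. By \eqref{e:gram}, $\Phi_{N-1}$ is then a multiple of $|1-z|^{-2m}$.
\end{proof}

Griffiths' curvature formula (see \cite{Sc}) reads
\[
\partial_\psi\partial_{\bar\psi}\log h_j=\frac{h_j}{h_{j-1}}-\frac{h_{j+1}}{h_j},
\]
where the first term is omitted for $j=0$ and the second for $j=n$. Define
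\[
g_p:=\frac{h_p}{h_{p-1}}\Big|\frac{d\psi}{dz}\Big|^2\quad(1\leq p\leq n),\qquad g_0=g_{n+1}=0 .
\]
On $\CC\setminus\{0,1\}$ we obtain the Toda equations
\begin{equation}\label{e:toda}
\partial_z\partial_{\bar z}K_p=g_p,\qquad
\partial_z\partial_{\bar z}\log g_p=2g_p-g_{p-1}-g_{p+1}\qquad(1\leq p\leq n).
\end{equation}

\subsection{The BCOV invariant}
The Euler characteristic of $Z_\psi$ is
\[
\chi=-\chi(X_\psi)=\frac{(N-1)^N+1}{N}-N .
\]
The following theorem is the only fact about analytic torsion that we need.

\begin{theorem}[\cite{FLY} for $N=5$, \cite{EFM2} in general]\label{t:EFM}
There is a constant $C>0$ such that
\[
\tb(Z_\psi)=C\,|1-z|^{(N-1)(3N-8)/12}\;h_0^{\chi/12}\prod_{j=0}^n h_j^{\,n-j}.
\]
\end{theorem}

In \cite{EFM2} this is written with constant multiples of $\psi^{j+1}\Omega^{(j)}$ in place of $\Omega^{(j)}$. The formula there contains an explicit power of $|\psi|$, which cancels when one changes generators.

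\begin{corollary}\label{c:T}
Put $A=\chi/12+2$ and $T=\log\big(\tb(Z_\psi)/\tb(Z_0)\big)$. Then
\begin{equation}\label{e:T}
T(z)=\frac m6\log|1-z|-AK_1-2\sum_{p=2}^{m-1}K_p-K_m .
\end{equation}
\end{corollary}

\begin{proof}
By Lemma~\ref{l:dual}, the product $\prod_jh_j^{n-j}$ is a constant multiple of
\[
|1-z|^{-m(m-1)}\prod_{j<m}h_j^{2(m-j)-1}=|1-z|^{-m(m-1)}\,\Phi_1^2\cdots\Phi_{m-1}^2\Phi_m .
\]
It remains to note that $(N-1)(3N-8)/12-m(m-1)=m/6$.
\end{proof}

Our goal is to show that $T(z)<0$ for $z\neq0$.

\section{Periods at the Landau--Ginzburg point}\label{s:periods}

We now expand $\Omega$ around $\psi=0$ in an orthonormal basis. The normalization of the basis is forced by the monodromy around the conifold point $\psi=1$.

For $1\leq k\leq N-1$ and $|\psi|<1$, set
\[
\varphi_k(\psi)=\sum_{l\geq0}\Gamma\Big(\frac kN+l\Big)^N\frac{(N\psi)^{k+Nl-1}}{(k+Nl-1)!}.
\]
These form a basis of solutions of \eqref{e:PF}. Identifying $H_\psi$ with $H_0$ by parallel transport, we may write
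\[
\Omega=\sum_{k=1}^{N-1}\varphi_k\,v_k,\qquad\text{so that}\qquad
\Omega^{(k-1)}(0)=N^{k-1}\Gamma(k/N)^N v_k .
\]
By \eqref{e:sigma} we have $\sigma^*v_k=\zeta^kv_k$. Since $\sigma^*$ preserves the Hodge decomposition of $H_0$, the vector $v_k$ spans $H_0^{n+1-k,\,k-1}$, and $\overline{v}_k$ is a multiple of $v_{N-k}$.

\subsection{The singular points}

\begin{lemma}\label{l:conifold}
Let $M$ be the monodromy around $\psi=1$.
\begin{enumerate}
\item[(i)] The image of $M-1$ is spanned by $v_1+\cdots+v_{N-1}$.
\item[(ii)] As $z\to1$, we have $K_p=O(\log\log|1-z|^{-1})$ for $p\leq m$. The same bound holds for $\log g_p$ if $p\neq m$, and for $\log(|1-z|^2g_m)$.
\item[(iii)] As $z\to0$, we have $K_p\to0$ and $\log g_p=(2/N-2)\log|z|+O(1)$.
\item[(iv)] As $z\to\infty$, both $K_p$ and $\log g_p$ are $O(\log|z|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Stirling's formula, for $i\equiv k-1 \pmod N$ the coefficient of $\psi^i$ in $\varphi_k$ is asymptotic to $c\,i^{-m}$, where $c>0$ does not depend on $k$. So as $\psi$ increases to $1$ along the real axis, $\Omega^{(j)}$ stays bounded for $j\leq m-2$, and
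\begin{equation}\label{e:limit}
(1-\psi)\,\Omega^{(m)}\longrightarrow \frac cN\,(v_1+\cdots+v_{N-1}).
\end{equation}

By \eqref{e:leading}, the exponents of \eqref{e:PF} at $\psi=1$ are $0,1,\dots,N-3$, together with a second copy of $m-1$. By Pochhammer's theorem (see \cite{BH}) there are $N-2$ independent solutions holomorphic at $\psi=1$. Hence each of $0,\dots,N-3$ occurs as the order of vanishing of a holomorphic solution, and $M-1$ has rank at most one. The Wronskian is single valued, so $\det M=1$ and $(M-1)^2=0$. We can therefore write
\[
\Omega=\mathbf p(\psi)+\delta(\psi)\log(1-\psi)\,\mathbf w,
\]
where $\mathbf p$ and $\delta$ are meromorphic at $1$, and the flat vector $\mathbf w$ spans the image of $M-1$. The boundedness above forces $\mathbf p$ to be holomorphic and $\delta\mathbf w$ to vanish to order at least $m-1$. The limit in \eqref{e:limit} is thus a multiple of $\mathbf w$, which proves (i).

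Let $p\leq m$. In a flat frame, the coordinates of $\Omega\wedge\cdots\wedge\Omega^{(p-1)}$ are $O(\log|1-\psi|^{-1})$. In a suitable flat frame, one of them is the Wronskian of holomorphic solutions vanishing to orders $0,\dots,p-1$, and this does not vanish at $\psi=1$. By Schmid's norm estimates (\cite{Sc}), on a sector at a point of unipotent monodromy the Hodge norm and a flat norm differ by at most a power of $\log|1-\psi|^{-1}$. This gives the bound on $K_p$, and hence on $\log h_j$ for $j<m$. The rest of (ii) follows from Lemma~\ref{l:dual}.

Statement (iii) holds because the $h_j$ are smooth and positive at $\psi=0$. Finally, $\Omega\wedge\cdots\wedge\Omega^{(p-1)}$ is a nonzero meromorphic section of Deligne's extension at infinity, so Schmid's estimates give (iv).
\end{proof}

\subsection{The Hodge metric}
Put $\gamma(s)=\Gamma(s)/\Gamma(1-s)$. For $1\leq k\leq N-1$ define
\[
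b_k=\gamma(k/N)^{N/2},\qquad
a_k=\Big(\frac{b_kN^{k-1}}{b_1\,(k-1)!}\Big)^2,\qquad a=a_2,
\]
and
\[
f_k(z)=\sum_{l\geq0}c_{k,l}z^l,\qquad c_{k,0}=1,\qquad
\frac{c_{k,l+1}}{c_{k,l}}=\prod_{i=0}^{N-1}\frac{k+Nl}{k+Nl+i}.
\]
For $N=5$ the next formula goes back to \cite{CdGP}. We include a proof for all $N$.

\begin{prop}\label{p:expansion}
Let $e_k=v_k/\|v_k\|$. After multiplying $\Omega$ by a positive constant, we have for $|\psi|<1$
\begin{equation}\label{e:Omega}
\Omega=\sum_{k=1}^{N-1}b_k\frac{(N\psi)^{k-1}}{(k-1)!}\,f_k(z)\,e_k .
\end{equation}
In particular
\begin{equation}\label{e:h}
e^{-K_1}=\sum_{k=1}^{N-1}(-1)^{k-1}a_k\,|\psi|^{2k-2}\,|f_k(z)|^2 .
\end{equation}
\end{prop}

\begin{proof}
The operator $M$ is real, so by Lemma~\ref{l:conifold}(i) complex conjugation preserves the line through $\sum v_k$. Hence $\overline v_k=\lambda v_{N-k}$, with $\lambda$ independent of $k$. By \eqref{e:yukawa},
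\[
\|v_k\|^2=|\lambda|\,|Q(v_k,v_{N-k})|=\frac{|\lambda\,Y(0)|}{N^{n}\,\Gamma(k/N)^N\,\Gamma(1-k/N)^N}.
\]
So $\Gamma(k/N)^N\|v_k\|$ is a constant multiple of $b_k$, which gives \eqref{e:Omega}. The $e_k$ are orthogonal, and $\langle e_k,e_k\rangle=(-1)^{k-1}$. This gives \eqref{e:h}.
\end{proof}

Let $\|\cdot\|_0$ be the flat norm for which the $e_k$ are orthonormal, and put
\[
R_j(\psi)=\frac{\|\Omega^{(j)}(\psi)\|_0^2}{\|\Omega^{(j)}(0)\|_0^2}.
\]

\begin{lemma}\label{l:hadamard}
For $|\psi|<1$ we have $-K_p\leq\sum_{j<p}\log R_j$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, the determinant in \eqref{e:gram} is a signed sum of the squared absolute values of the coordinates of $\Omega\wedge\cdots\wedge\Omega^{(p-1)}$. Dropping the signs and applying Hadamard's inequality gives $\Phi_p\leq\prod_{j<p}\|\Omega^{(j)}\|_0^2$. At $\psi=0$ this is an equality.
\end{proof}

\section{Reflection}\label{s:reflection}

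In this section we compare the values of $K_p$ at points which are mirror images in a line. We need the following form of the Phragm\'en--Lindel\"of principle.

\begin{lemma}\label{l:PL}
Let $P\subset\CC$ be an open half--plane, let $S\subset\overline P$ be finite, and let $u$ be subharmonic on $P\setminus S$. Suppose that
\begin{enumerate}
\item[(i)] $u$ tends to $0$ at each point of $\partial P\setminus S$;
\item[(ii)] $u\leq o(\log|z-s|^{-1})$ near each $s\in S\cap P$;
\item[(iii)] $u\leq O(\log|z-s|^{-1})$ near each $s\in S\cap\partial P$, and $u\leq O(\log|z|)$ near infinity.
\end{enumerate}
Then $u\leq0$.
\end{lemma}

\begin{proof}
We may assume that $P=\{\re z>0\}$. The function
\[
\phi(z)=\re z^{1/2}+\sum_{s\in S\cap\partial P}\re\,(z-s)^{-1/2}+\sum_{s\in S\cap P}\log\Big|\frac{z+\bar s}{z-s}\Big|
\]
is positive and harmonic on $P\setminus S$. For $\varepsilon>0$, the function $u-\varepsilon\phi$ tends to $-\infty$ at $S$ and at infinity. By (i) and the maximum principle it is nonpositive. Now let $\varepsilon\to0$.
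\end{proof}

\begin{prop}[Reflection principle]\label{p:reflection}
Let $P$ be an open half--plane containing neither $0$ nor $1$, and let $z\mapsto z^*$ be reflection in $\partial P$. For $1\leq p\leq m$ and $z\in P\setminus\{1^*\}$,
\[
K_p(z)\geq K_p(z^*).
\]
The inequality is strict if $0\notin\partial P$.
\end{prop}

\begin{proof}
Let $S=\{0^*,1^*\}$ and $g_q^*(z)=g_q(z^*)$. The functions $g_q^*$ also satisfy the second equation of \eqref{e:toda}. On $P\setminus S$ put
\[
d_q=\log g_q-\log g_q^*,\qquad u=\sum_{q=1}^n\max(d_q,0).
\]
We first show that $u$ is subharmonic. Let $\epsilon_q$ be the indicator function of $\{d_q>0\}$, with $\epsilon_0=\epsilon_{n+1}=0$. By Kato's inequality and \eqref{e:toda}, in the sense of distributions,
\[
\partial_z\partial_{\bar z}u\ \geq\ \sum_{q=1}^n\epsilon_q\,\partial_z\partial_{\bar z}d_q
=\sum_{q=1}^n(2\epsilon_q-\epsilon_{q-1}-\epsilon_{q+1})(g_q-g_q^*).
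\]
Where $\epsilon_q=1$, both factors of the $q$th term are nonnegative. Where $\epsilon_q=0$, both are nonpositive. So the sum is nonnegative.

The function $u$ vanishes on $\partial P\setminus S$, and Lemma~\ref{l:conifold} gives condition (iii) of Lemma~\ref{l:PL}. For condition (ii), note that $\log g_q$ is smooth on $P$. If $0^*\in P$, then every $d_q$ tends to $-\infty$ there. If $1^*\in P$, then $d_q\leq O(\log\log|z-1^*|^{-1})$ there. We conclude that $u=0$, that is,
\[
g_q\leq g_q^*\quad\text{on }P\setminus S .
\]

Now let $v(z)=K_p(z^*)-K_p(z)$. Then $\partial_z\partial_{\bar z}v=g_p^*-g_p\geq0$. Since $p\leq m$, Lemma~\ref{l:conifold} shows that $v$ satisfies the hypotheses of Lemma~\ref{l:PL}. Hence $v\leq0$.

If $0\notin\partial P$, then $0^*\in P$. The function $v$ is continuous at $0^*$, so it is subharmonic on the connected set $P\setminus\{1^*\}$. It is not identically zero, because $g_p^*-g_p$ tends to $+\infty$ at $0^*$. The strong maximum principle gives $v<0$.
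\end{proof}

We apply this first to lines through $1$ and then to lines through $0$.

\begin{corollary}\label{c:about1}
Let $z\notin(-\infty,1]$, and put $x=1-|1-z|$. Then $K_p(z)>K_p(x)$ for $p\leq m$, and $T(z)<T(x)$.
\end{corollary}

\begin{proof}
The perpendicular bisector of $z$ and $x$ passes through $1$. The points $x$ and $0$ lie on the same open ray from $1$, so $0$ lies strictly on the side of $x$. Apply Proposition~\ref{p:reflection} to the half--plane containing $z$. Since $|1-z|=|1-x|$, the statement about $T$ follows from \eqref{e:T}.
\end{proof}

\begin{corollary}\label{c:about0}
Let $p\leq m$. For $r>0$, the function $K_p(-r)$ is nonnegative and convex in $\log r$. For $0<r<1$ we have $K_p(-r)\geq K_p(r)$.
\end{corollary}

\begin{proof}
Let $|z|=r\neq1$ and $z\neq-r$. The perpendicular bisector of $z$ and $-r$ passes through $0$, and it separates $-r$ from $1$. So $K_p(-r)\geq K_p(z)$, and
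\[
K_p(-r)=\max_{|z|=r}K_p(z)\qquad(r\neq1).
\]
By \eqref{e:toda} and Lemma~\ref{l:conifold}, $K_p$ extends to a subharmonic function on $\CC$ with $K_p(0)=0$. Its maximum on $|z|=r$ is therefore nonnegative and convex in $\log r$. The case $r=1$ follows by continuity.
\end{proof}

\section{Estimates on the real axis}\label{s:estimates}

Here we estimate the series of Section~\ref{s:periods}. The constant $A$ grows very quickly with $N$, so the quintic requires the most care.

\begin{convention}
In this section $0\leq\psi<1$ unless stated otherwise, and
\[
x=\psi^N,\qquad t=\psi^2,\qquad L=-\log(1-x).
\]
We will use the inequalities $x\leq t$ and $L\leq x(1+L)$. We write $\beta=e^{-\gamma_E}$, where $\gamma_E$ is Euler's constant, so that $\beta^2=0.3152\ldots$
\end{convention}

\subsection{The coefficients}

\begin{lemma}\label{l:coeff}
The following hold for indices between $1$ and $N-1$.
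\begin{enumerate}
\item[(i)] $b_{k+1}\leq\beta\big(\frac k{k+1}\big)^{N/2}b_k$ and $b_k\leq\beta^k(N/k)^{N/2}$. If $k\leq m$, then $b_k\geq1$.
\item[(ii)] $a<1/4$, and $a_{k+1}\leq0.26\,a_k$ for $k\geq2$.
\item[(iii)] If $N\geq7$, then $a>0.27\,N^22^{-N}$ and $a_3\leq0.23\,a$.
\item[(iv)] If $N=5$, then $0.192<a<0.193$, $a_3<0.117\,a$ and $a_4<0.0026\,a$.
\item[(v)] The sequence $(k+Nl)^mc_{k,l}$ is nonincreasing in $l\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<s<1$, the Taylor series of $\log\Gamma$ at $1$ gives
\begin{equation}\label{e:loggamma}
\log\big(s\gamma(s)\big)=-2\gamma_Es-2\sum_{j\geq1}\frac{\zeta(2j+1)}{2j+1}s^{2j+1},
\end{equation}
where $\zeta(\cdot)$ is the Riemann zeta function. So $s\gamma(s)e^{2\gamma_Es}$ decreases from the value $1$. Together with $\gamma(1/2)=1$, this proves (i).

By (i),
\[
\frac{a_{k+1}}{a_k}\leq\beta^2\Big(\frac Nk\Big)^2\Big(1+\frac1k\Big)^{-N}.
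\]
For $k=1$ the right side is at most $25\beta^2/32<1/4$. For $k\geq2$, the inequality $y^2e^{-y}\leq4e^{-2}$ with $y=N\log(1+1/k)$ bounds it by $4e^{-2}\beta^2/(2\log\frac32)^2<0.26$. For $k=2$ and $N\geq7$ it is at most $\beta^2(7/2)^2(2/3)^7<0.23$.

Equation \eqref{e:loggamma} also gives
\[
a=N^22^{-N}\exp\Big(-2\gamma_E-2\sum_{j\geq1}\frac{\zeta(2j+1)(2^{2j+1}-1)}{(2j+1)N^{2j}}\Big).
\]
The exponential factor increases with $N$. It equals $0.2460\ldots$ for $N=5$ and $0.2795\ldots$ for $N=7$. For $N=5$ we also have $a_3/a=\frac{25}4\gamma(2/5)^{-10}$ and $a_4/a_3=a/9$, where $\gamma(2/5)=1.4895\ldots$ This completes (ii), (iii) and (iv).

For (v), put $y=k+Nl$. Bernoulli's inequality gives $1+i/y\geq(1+N/y)^{i/N}$ for $0\leq i<N$. The exponents sum to $m$, so $c_{k,l+1}/c_{k,l}\leq\big(y/(y+N)\big)^m$.
\end{proof}

We record the resulting bounds on $f_k$. First let $N=5$, and put $\lambda_k=(k+5)^2c_{k,1}/5$. The numbers $c_{k,1}$ are $\frac1{120},\frac2{45},\frac{27}{280},\frac{16}{105}$, so
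\begin{equation}\label{e:lambda}
\lambda_1=0.06,\quad\lambda_2<0.436,\quad\lambda_3<1.235,\quad\lambda_4<2.47,
\qquad c_{k,l}\leq\frac{5\lambda_k}{(k+5l)^2}\quad(l\geq1).
\end{equation}
By convexity, $\sum_{l\geq1}(k+5l)^{-2}\leq\int_{1/2}^\infty(k+5y)^{-2}dy$. Hence $f_k(x)\leq1+\lambda_kx/(k+\frac52)$, and
\begin{equation}\label{e:f5}
f_1^2\leq1+0.035\,x,\qquad f_2^2\leq1.21,\qquad f_3^2\leq1.51,\qquad f_4^2\leq1.91 .
\end{equation}

Now let $N\geq7$. We have $m\geq3$ and $\frac{k+N}{k+Nl}\leq\frac2{l+1}$ for $l\geq1$. Since $8(\zeta(3)-1)<1.62$, Lemma~\ref{l:coeff}(v) gives $f_k(x)\leq1+1.62\,x\big(\frac k{k+N}\big)^m$. Hence
\begin{equation}\label{e:f7}
f_1^2\leq1+3.3\,(N+1)^{-m}x,\qquad f_3^2\leq1.09,\qquad f_k^2\leq1.45\ \text{ for all }k .
\end{equation}

\subsection{The volume form}

\begin{prop}\label{p:K1}
For $0\leq x<1$ we have $K_1(x)\geq\frac58at$. Furthermore, $K_1(-2^{-N})\leq0.275\,a$.
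\end{prop}

\begin{proof}
Since $f_2(x)\geq1$, equation \eqref{e:h} gives
\[
e^{-K_1(x)}\leq f_1^2-at+t\sum_{k\geq3\text{ odd}}a_kf_k^2 .
\]
If $N=5$, then $0.035<0.183\,a$ and $a_3f_3^2<0.177\,a$ by \eqref{e:f5}. So the right side is at most $1-0.64\,at$.

If $N\geq7$, then by Lemma~\ref{l:coeff}(iii)
\[
\frac{3.3\,(N+1)^{-m}}{a}\leq\frac{6.6}{0.27\,N^2}\Big(\frac4{N+1}\Big)^m<0.063 .
\]
By \eqref{e:f7} and Lemma~\ref{l:coeff},
\[
\sum_{k\geq3\text{ odd}}a_kf_k^2\leq0.23\,a\Big(1.09+1.45\cdot\frac{0.26^2}{1-0.26^2}\Big)<0.276\,a .
\]
So the right side is at most $1-0.66\,at$. In both cases $K_1\geq1-e^{-K_1}\geq\frac58at$.

For the second statement, take $z=-2^{-N}$, so that $|\psi|=1/2$. The series $f_k(z)$ alternate and have decreasing terms. Therefore $|f_k(z)|\leq1$ and $f_1(z)\geq1-2^{-N}/N!$. By \eqref{e:h} and Lemma~\ref{l:coeff},
\[
1-e^{-K_1(z)}\leq\frac{2^{1-N}}{N!}+\sum_{k\text{ even}}4^{1-k}a_k\leq0.003\,a+0.252\,a .
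\]
Since $a<1/4$, we get $K_1(z)\leq0.255\,a/(1-0.064)<0.275\,a$.
\end{proof}

\subsection{The derivatives}
Define
\[
D_5=2.11,\qquad D_N=\frac{(m^2-2)N^2}3+4(m^2-1)\sqrt N\quad(N\geq7).
\]

\begin{prop}\label{p:higher}
For $0\leq x<1$,
\[
-2\sum_{p=2}^{m-1}K_p(x)-K_m(x)\leq\frac m6L+D_Nt .
\]
\end{prop}

By Lemma~\ref{l:hadamard}, the left side is at most a sum of $m^2-2$ terms $\log R_j$ with $j\leq m-1$. Exactly one of them has $j=m-1$. To bound $R_j$ we write
\[
\Omega^{(j)}/\|\Omega^{(j)}(0)\|_0=U_j+V_j ,
\]
where $U_j$ comes from the constant terms of the series $f_k$ in \eqref{e:Omega} and $V_j$ from the remaining terms. Then $R_j^{1/2}\leq\|U_j\|_0+\|V_j\|_0$. We may assume $\psi>0$, and we prove the proposition in two cases.

\subsubsection{$N=5$}
We must bound $\log R_0+\log R_1$. By \eqref{e:f5} and Lemma~\ref{l:coeff}(iv),
\[
R_0=\sum_ka_kt^{k-1}f_k^2\leq1+\big(0.035+0.193\,(1.21+0.177+0.005)\big)t\leq1+0.31\,t .
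\]
Next,
\[
\|U_1\|_0^2=1+\frac{4a_3}at+\frac{9a_4}at^2\leq1+\frac t2 .
\]
By \eqref{e:lambda}, the $k$th coordinate of $V_1$ satisfies
\[
\sqrt{a_k/a}\;\psi^{k-2}\sum_{l\geq1}(k-1+5l)\,c_{k,l}\,x^l\leq\sqrt{a_k/a}\;\lambda_k\,L/\psi .
\]
We have $\sum_ka_k\lambda_k^2/a<0.019+0.191+0.179+0.016<0.64^2$ and $L/\psi\leq t^2(1+L)$. Therefore
\[
R_1^{1/2}\leq1+\frac t4+0.64\,t^2(1+L)=\Big(1+\frac t4-t^2\Big)+t^2(1.64+0.64L).
\]
The function $(1.64+0.64L)e^{-L/6}$ is largest at $L=55/16$, where it is less than $2.17$. Hence
\[
R_1^{1/2}\leq\Big(1+\frac t4+1.17\,t^2\Big)e^{L/6}\leq e^{0.9t+L/6}.
\]
For the last step, use $e^{0.9t}\geq1+0.9t+0.405t^2+0.12t^3$ and the fact that $0.65-0.765t+0.12t^2>0$ on $[0,1]$. Altogether $\log R_0+\log R_1\leq L/3+2.11\,t$, as required.

\subsubsection{$N\geq7$}
Let $j\leq m-1$. We have $\|\Omega^{(j)}(0)\|_0=b_{j+1}N^j$. By Lemma~\ref{l:coeff}(i) and $\beta^2<1/3$,
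\[
\|U_j\|_0^2=\sum_{i=0}^{N-2-j}\Big(\frac{b_{j+1+i}}{b_{j+1}}\cdot\frac{(N\psi)^i}{i!}\Big)^2
\leq\sum_{i\geq0}\frac{(\beta^2N^2t)^i}{i!}\leq e^{N^2t/3}.
\]
By Lemma~\ref{l:coeff}(v), for $l\geq1$ we have $N^{-j}(k+Nl)^jc_{k,l}\leq(k/N)^ml^{j-m}$. So the $k$th coordinate of $V_j$ is at most
\[
\frac{b_k}{b_{j+1}}\Big(\frac kN\Big)^m\frac{(N\psi)^{k-1}}{(k-1)!}\,\Sigma_j,
\qquad\Sigma_j:=\psi^{-j}\sum_{l\geq1}\frac{x^l}{l^{m-j}} .
\]
By Lemma~\ref{l:coeff}(i), $b_{j+1}\geq1$ and $b_k(k/N)^m\leq\sqrt N\beta^k$. We sum over $k$ and use $y\leq(1+y^2)/2$ and $\beta e^{1/2}<1$ to get
\[
\|V_j\|_0\leq\sqrt N\,\beta e^{\beta N\psi}\,\Sigma_j\leq\sqrt N\,e^{N^2t/6}\,\Sigma_j .
\]
Thus $\log R_j\leq N^2t/3+2\log(1+\sqrt N\,\Sigma_j)$.

If $j\leq m-2$, then $\Sigma_j\leq2t$, and
\[
\log R_j\leq\big(N^2/3+4\sqrt N\big)t .
\]
If $j=m-1$, then $\Sigma_j\leq t(1+L)$. So $1+\sqrt N\,\Sigma_j\leq(1+4\sqrt Nt)(1+L/4)$, and
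\[
\log R_{m-1}\leq\big(N^2/3+8\sqrt N\big)t+L/2 .
\]
Adding $m^2-3$ terms of the first kind and one of the second gives $D_Nt+L/2$. Since $m\geq3$, this completes the proof of Proposition~\ref{p:higher}.

\section{The maximum of the BCOV invariant}\label{s:main}

\subsection{The constants}

\begin{lemma}\label{l:constants}
We have $Aa>mN/3$ and $\frac58Aa>D_N$.
\end{lemma}

\begin{proof}
For $N=5$ we have $A=56/3$. So $Aa>3.58>10/3$, and $\frac58Aa>2.23>D_5$.

For $N=7$ we have $A=3334$ and $a>0.103$. So $Aa>343$ and $\frac58Aa>214$, while $D_7<200$.

For $N\geq9$ we have $(N-1)^N\geq13N^2$, which gives $A\geq(N-1)^N/(13N)$. By Lemma~\ref{l:coeff}(iii), $Aa>Nm^N/49$, and this exceeds $mN/3$. Also $D_N<m^2N^2/2$. The second inequality now follows from $m^{N-2}\geq4^{N-2}>40N$.
\end{proof}

\subsection{The real half--line}

\begin{lemma}\label{l:negative}
For $0<r\leq1$ we have $K_1(-r)\geq\frac58a\,r^{2/N}$. For $r\geq1$ we have
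\[
K_1(-r)\geq\frac58a+\frac a{2N}\log r .
\]
\end{lemma}

\begin{proof}
The first statement follows from Corollary~\ref{c:about0} and Proposition~\ref{p:K1}, with $r=1$ obtained by continuity. In particular
\[
\frac{K_1(-1)-K_1(-2^{-N})}{N\log2}\geq\frac{0.35\,a}{N\log2}>\frac a{2N}.
\]
The second statement follows because $K_1(-r)$ is convex in $\log r$.
\end{proof}

\begin{corollary}\label{c:volume}
The volume $h_0=\big|\int_{X_\psi}\Omega_\psi\wedge\overline\Omega_\psi\big|$ attains its maximum exactly at $\psi=0$.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:K1} and Lemma~\ref{l:negative}, $K_1>0$ on $(-\infty,1)\setminus\{0\}$. By Corollary~\ref{c:about1}, $K_1>0$ off the half--line as well.
\end{proof}

\begin{prop}\label{p:halfline}
We have $T(x)<0$ for every real $x<1$ with $x\neq0$.
\end{prop}

\begin{proof}
Let $0<x<1$. The first term of \eqref{e:T} is $-\frac m6L$. By Propositions~\ref{p:K1} and~\ref{p:higher} and Lemma~\ref{l:constants},
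\[
T(x)\leq\Big(D_N-\frac58Aa\Big)x^{2/N}<0 .
\]

Now let $x=-r<0$. By Corollary~\ref{c:about0} each $K_p(-r)$ is nonnegative, so
\[
T(-r)\leq\frac m6\log(1+r)-AK_1(-r).
\]
We apply Lemma~\ref{l:negative}. If $r\leq1$, then $\log(1+r)\leq r^{2/N}$, and
\[
T(-r)\leq\Big(\frac m6-\frac58Aa\Big)r^{2/N}.
\]
If $r\geq1$, then $\log(1+r)\leq1+\log r$, and
\[
T(-r)\leq\Big(\frac m6-\frac58Aa\Big)+\Big(\frac m6-\frac{Aa}{2N}\Big)\log r .
\]
Each bracket is negative because $Aa>mN/3$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{t:main}
Let $N\geq5$ be odd. For every $\psi\neq0$ with $\psi^N\neq1$,
\[
\tb(Z_\psi)<\tb(Z_0).
\]
In particular, the genus one free energy of the mirror quintic has a unique global minimum, at the Landau--Ginzburg point.
\end{theorem}

\begin{proof}
Let $z=\psi^N$. If $z\in(-\infty,1)$, this is Proposition~\ref{p:halfline}. Otherwise, Corollary~\ref{c:about1} and Proposition~\ref{p:halfline} give
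\[
T(z)<T(1-|1-z|)\leq0 .\qedhere
\]
\end{proof}

\begin{remark}
The restriction to odd dimension is necessary. For even $n\geq4$, the formula of \cite{EFM2} shows that $\tb(Z_\psi)$ grows like $|1-\psi^N|^{-(n-2)/12}$ near the conifold points, so it has no maximum.
\end{remark}

\begin{remark}
Our argument uses that the moduli space is a curve with three special points. It does not address the corresponding question on the $101$--dimensional moduli space of quintic three--folds.
\end{remark}

\end{document}
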